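# ON THE EXACT SUPER REPLICATION OF UNBOUNDED CLAIMS

Claude

*Autonomous unpublished manuscript*

Biagini and Frittelli identified the supremum of the expectations of an unbounded claim, over the pricing measures with finite generalized entropy, with a *weak* super replication price. At that price the claim is hedged only approximately, by strategies which depend on the pricing measure.

We prove that the same capital finances an exact hedge. In a general semimartingale market, one strategy dominates the claim almost surely, and its gain is a supermartingale under all the pricing measures considered. This gain is the limit of one sequence of admissible gains, whose expected shortfall vanishes under all these measures simultaneously.

The result holds for every solid class of separating measures containing an equivalent measure. We also show that the usual growth condition is necessary, as well as sufficient, for the finite entropy measures to give the price in every market.

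**1. Introduction.** We study how to hedge a claim $f$ which need not be bounded from below. Let $\Phi$ be a convex function and let $M_\Phi$ be the set of separating measures $Q$ with $E[\Phi(\frac{dQ}{dP})]<\infty$. Biagini and Frittelli ([3], Theorem 5) proved that

$$\sup_{Q\in M_\Phi}E_Q[f]=\inf\{x\in\mathbb R\mid f-x\in C_\Phi\}\triangleq\hat f_\Phi. \tag{1}$$

Here $C_\Phi$ is the intersection, over $Q\in M_\Phi$, of the $L^1(Q)$-closures of the cone of super-replicable claims. They assumed a growth condition on $\Phi$, that $\Phi(0)<\infty$, that $M_\Phi$ contains an equivalent measure, and that $f$ is integrable under each $Q\in M_\Phi$.

The most general versions of (1) known to us are due to Oertel and Owen [12, 13]. They allow $\Phi(0)=\infty$, weaken the growth condition by using measures with finite loss-entropy, and treat abstract cones of terminal wealths without assuming an equivalent pricing measure. In all these results the price is defined through a closure. They do not provide a strategy which covers $f$ from the capital $\hat f_\Phi$, and Example 8 of [3] shows that an admissible one may not exist.

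Our main result (Theorem 2) provides such a strategy. Under the assumptions of [3], it gives

$$\hat f_\Phi=\min\{x\mid x+(H\cdot X)_T\ge f\text{ for some }H\text{ with }H\cdot X\text{ a supermartingale under all }Q\in M_\Phi\}$$

whenever the price is finite. It also shows that each element of $C_\Phi$ is the limit of a single sequence of bounded super-replicable claims, in all the spaces $L^1(Q)$ at once. The price process $X$ need not be locally bounded, and $M_\Phi$ may be replaced by much more general classes of measures.

The supermartingale class of strategies comes from utility maximization; see Schachermayer [15], Biagini and Frittelli [4], and Owen and Žitković [14]. Biagini and Černý [2] proved that the optimal strategy can be approximated by simple ones. These results concern the utility maximizer, whereas ours concern an arbitrary claim. The closest exact hedging theorem is that of Delbaen and Schachermayer ([8], Theorem 5.5), whose dual set consists of the $\sigma$-martingale measures integrating one fixed weight. It yields the existence of our hedge when $X$ is locally bounded and all separating measures are used.

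The rest of Section 1 contains the statements, their application to preferences, and examples. Section 2 establishes a compactness theorem for stochastic integrals under a separating measure. Section 3 constructs the hedge and its approximations. Section 4 treats $\sigma$-martingale measures and weight functions.

1.1. *The setting and the main results.* Let $T<\infty$ and let $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},P)$ satisfy the usual conditions. Let $\mathbb P$ be the set of probabilities equivalent to $P$, and let $X$ be an $\mathbb R^d$-valued càdlàg semimartingale. We may assume that $X_0=0$. All integrals start from zero, and $\inf\varnothing=+\infty$.

A *gain* is a process $Y=H\cdot X$, with $H$ predictable and $X$-integrable. It is *admissible* if it is bounded from below by a constant. As in [3], set

$$K\triangleq\{Y_T\mid Y\text{ is an admissible gain}\},\qquad C\triangleq(K-L^0_+)\cap L^\infty,$$

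$$M_1\triangleq\{Q\ll P\mid K\subseteq L^1(Q)\text{ and }E_Q[g]\le0\text{ for all }g\in K\}.$$

Admissible gains are supermartingales under each separating measure $Q\in M_1$. Indeed, if $Y$ is admissible, so is $1_{A\times(s,t]}\cdot Y$ whenever $A\in\mathcal F_s$ and $Y_s$ is bounded on $A$.

For $N\subseteq M_1$ define the following subsets of $L^0$:

$$L_N\triangleq\bigcap_{Q\in N}L^1(Q),\qquad C_N\triangleq\bigcap_{Q\in N}\overline{K-L^1_+(Q)}^{\,Q},$$

where the closure is taken in $L^1(Q)$. Let $\mathcal G_N$ be the set of gains which are supermartingales under every $Q\in N$, and let $K_N$ be the set of their terminal values.

DEFINITION 1. A set $N\subseteq M_1$ is *solid* if it is convex and contains every $Q\in M_1$ such that $Q\le\lambda R$ for some $R\in N$ and some constant $\lambda$.

The set $M_1$ is solid. So is the set of separating measures whose density lies in a given Orlicz space, and so is the set of those which integrate a given family of random variables. The finite loss-entropy class of [12] is solid under the assumptions made there.

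THEOREM 2. *Let $N$ be solid, with $N\cap\mathbb P\ne\varnothing$. Let $f\in L^0$ satisfy $f^-\in L_N$, and put $p\triangleq\sup_{Q\in N}E_Q[f]$. Then*

$$p=\inf\{x\in\mathbb R\mid x+Y_T\ge f\text{ for some }Y\in\mathcal G_N\}=\inf\{x\in\mathbb R\mid f-x\in C_N\}. \tag{2}$$

*If $p<\infty$, both infima are attained. Moreover, there are $Y\in\mathcal G_N$ and admissible gains $S^n$ such that $p+Y_T\ge f$ a.s. and*

$$\sup_{t\le T}|S^n_t-Y_t|\to0\ \text{ a.s.},\qquad E_Q[(Y_T-S^n_T)^+]\to0\ \text{ for every }Q\in N. \tag{3}$$

The equality of the two outer terms in (2) needs only a separation argument, as in [3, 12, 13]. The new assertions are the equality with the middle term, its attainment, and (3). They yield two descriptions of the cone $C_N$.

COROLLARY 3. *Let $N$ be solid, with $N\cap\mathbb P\neq\varnothing$. Then*

$$C_N=(K_N-L^0_+)\cap L_N.$$

*Furthermore, $h\in L_N$ belongs to $C_N$ if and only if some sequence in $C$ converges to $h$ almost surely and in $L^1(Q)$ for every $Q\in N$.*

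Both results are proved in Section 3.

REMARK 4. For probabilities $Q$ and $R$, put $Q^\delta=(1-\delta)Q+\delta R$, where $0<\delta<1$. Convergence in $L^1(Q^\delta)$ implies convergence in $L^1(Q)$. Letting $\delta\to0$, we see that a supermartingale under every $Q^\delta$ is a $Q$-supermartingale. Similarly, $E_Q[f]\le\sup_\delta E_{Q^\delta}[f]$ if $f^-\in L^1(Q)\cap L^1(R)$. Thus, when $N$ is convex and meets $\mathbb P$, it suffices to check these properties on $N\cap\mathbb P$.

1.2. *The role of preferences.* Let $\Phi:(0,\infty)\to\mathbb R$ be any convex function, for instance the conjugate of a utility function, and put $\Phi(0)=\lim_{y\downarrow0}\Phi(y)$. Write $L_\Phi$ and $C_\Phi$ for $L_{M_\Phi}$ and $C_{M_\Phi}$. Since $M_\Phi$ is convex, the smallest solid set containing it is

$$N_\Phi\triangleq\{Q\in M_1\mid Q\le\lambda R\text{ for some }R\in M_\Phi,\ \lambda\ge1\}.$$

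The growth condition $G(\Phi)$ of [3] requires that for each $[\lambda_0,\lambda_1]\subseteq(0,\infty)$ there be $\alpha,\beta>0$ with

$$\Phi^+(\lambda y)\le\alpha\Phi^+(y)+\beta(y+1)\qquad\text{for all }y>0,\ \lambda\in[\lambda_0,\lambda_1].$$

THEOREM 5. (a) *If $M_\Phi\cap\mathbb P\ne\varnothing$ and $f^-\in L_\Phi$, then Theorem 2 applies to $N=N_\Phi$, and $p=\hat f_\Phi$.*

(b) *If in addition $G(\Phi)$ holds, all conclusions of Theorem 2 and Corollary 3 hold for $N=M_\Phi$, whether or not $\Phi(0)$ is finite.*

(c) *If $G(\Phi)$ fails, there are a market with continuous prices and $M_\Phi\cap\mathbb P\ne\varnothing$, and a bounded claim $f$, such that $\sup_{Q\in M_\Phi}E_Q[f]<\hat f_\Phi$.*

PROOF. If $Q\le\lambda R$, integrability and $L^1$-convergence under $R$ imply the same under $Q$. Hence $L_{N_\Phi}=L_\Phi$ and $C_{N_\Phi}=C_\Phi$, which gives (a).

For (b), let $Q\in M_1$ satisfy $Q\le\lambda R$, with $R\in M_\Phi$. Then $\delta R\le Q^\delta\le\lambda R$, so $G(\Phi)$ gives $Q^\delta\in M_\Phi$. By Remark 4, the sets $M_\Phi$ and $N_\Phi$ define the same supremum and the same class of gains.

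Part (c) is Example 6. □

1.3. *Examples.* The first two examples concern the hypotheses. The third shows a difficulty which arises when $X$ is not locally bounded.

EXAMPLE 6. Suppose that $G(\Phi)$ fails. For $\lambda\in[\lambda_0,\lambda_1]$, convexity gives $\Phi^+(\lambda y)\le\Phi^+(\lambda_0y)+\Phi^+(\lambda_1y)$. Hence there are a single $\lambda>0$, $\lambda\ne1$, and numbers $y_n>0$ such that

$$\Phi^+(\lambda y_n)\ge2^n(\Phi^+(y_n)+y_n+1),\qquad n\ge1.$$

Put $p_n=2^{-n-1}(\Phi^+(y_n)+y_n+1)^{-1}$ for $n\ge1$. Choose $p_0,y_0>0$ so that $\sum_{n\ge0}p_n=\sum_{n\ge0}p_ny_n=1$. Let $B$ be a Brownian motion, and let $Z$ be a function of $B_T$ with law $\sum_np_n\delta_{y_n}$. The interval

$$I=\{s\ge0\mid E[\Phi^+(sZ)]<\infty\}$$

contains $1$ and does not contain $\lambda$.

Take the filtration generated by $B$ and by an independent event $A$, known at time $0$, with $P(A)=1/(1+\lambda)$. Let $\mathcal F=\mathcal F_T$ and $dQ_0/dP=Z$. Let $X$ be the $Q_0$-Brownian motion obtained from $B$ by Girsanov's theorem. It has the predictable representation property under $Q_0$. Hence $M_1$ consists of the probabilities with densities $(s1_A+s'1_{A^c})Z$.

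Since $Q_0\in M_\Phi\cap\mathbb P$, we have $N_\Phi=M_1$. By Theorem 5(a), both $1_A$ and $1_{A^c}$ have weak price $1$. On the other hand, $Q\in M_\Phi$ forces $s\in I$. If $\lambda>1$, this gives $Q(A)\le\lambda/(1+\lambda)$. If $\lambda<1$, it gives $Q(A^c)\le1/(1+\lambda)$. So (1) fails for one of these two claims.

EXAMPLE 7. An equivalent measure is needed for exact hedging, although it is not needed for the weak duality of [12, 13]. Consider one period, with $\mathcal F_0$ trivial and $\mathcal F=\sigma(X_T)$. Let $X_T$ be $0$ with probability $1/2$ and uniform on $(0,1)$ otherwise. The only separating measure is carried by $\{X_T=0\}$, so $p=0$ for $f=1_{\{X_T>0\}}$. However, $x+aX_T\ge f$ a.s. implies $x\ge1$.

EXAMPLE 8. Consider one period, with $\mathcal F_0$ trivial and $X_T=(\xi,\xi^2-1)$, where $\xi$ is standard Gaussian. A nonzero position $(a,b)$ is admissible exactly when $b>0$. Thus $Q\in M_1$ if and only if $E_Q[\xi]=0$ and $E_Q[\xi^2]\le1$.

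Take $N=M_1$ and $f=\xi$. Then $p=0$, and the only hedge from zero capital is $(1,0)$. No nonzero multiple of this position is admissible. The approximations in (3) therefore cannot be obtained just by stopping or scaling the hedge. A small correction is needed, such as $(1,1/n)$.

**2. A compactness theorem for gains.** We use two standard tools.

(T1) The semimartingale topology is a complete metrizable vector topology, unchanged by an equivalent change of measure. For processes null at $0$, $V^n\to0$ in this topology if and only if $(\theta^n\cdot V^n)_T\to0$ in probability for all predictable $|\theta^n|\le1$. This implies uniform convergence in probability. The dominated convergence theorem for stochastic integrals holds in this topology. Suppose that predictable sets $B_j$ increase to $\Omega\times[0,T]$ and that a predictable $H$ is bounded on each of them. Then $H$ is $X$-integrable if and only if $(1_{B_j}H)\cdot X$ converges, in which case the limit is $H\cdot X$. See [11], [16] and [10], Chapter 7.

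(T2) Consider a sequence of nonnegative functions on a finite measure space, whose convex hull is bounded in measure. Then suitable forward convex combinations converge almost everywhere to a finite limit ([7], Lemma A1.1). Here *forward* means that the $n$th combination uses only terms of index at least $n$. Applying this successively to the positive and negative parts of the coordinates, one obtains the same conclusion for $L^1$-bounded sequences with values in $\mathbb R^d$.

DEFINITION 9. A gain $Y$ is *controlled* if $\Delta Y\ge-\gamma$ for some finite predictable process $\gamma\ge0$. It is *almost controlled* if there is a gain $Y^0\ge-1$ such that $Y+\varepsilon Y^0$ is controlled for every $\varepsilon>0$.

Throughout this section we fix $R\in M_1\cap\mathbb P$. Expectations and martingale properties refer to $R$.

THEOREM 10. *Let $Y^n=H^n\cdot X$, $n\ge1$, be supermartingales with $Y^n_T\ge-w$, where $w\in L^1_+(R)$. Then there is a gain $Y$ such that*

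$$Y_t\ge\liminf_nY^n_t\quad\text{a.s., for every }t\in[0,T]. \tag{4}$$

*If every $Y^n$ is admissible, $Y$ can be chosen almost controlled.*

This is related to the compactness principle of Delbaen and Schachermayer [9], which concerns integrals with respect to a martingale. Here $X$ need not even be a $\sigma$-martingale under $R$. The last assertion of the theorem will allow us to pass from $R$ to the other separating measures. We need two lemmas.

LEMMA 11. (a) *If $Z\ge0$ is a supermartingale and $k\ge1$, then*

$$E\Big[\Big(\int_0^T1_{\{Z_-\le k\}}\,d[Z]\Big)^{1/2}\Big]\le b_k\triangleq1+6e^k.$$

(b) *Fix $a>0$. The variables $(\theta\cdot Z)_T$, where $\theta$ is predictable, $|\theta|\le1$, and $Z\ge0$ is a supermartingale with $E[Z_0]\le a$, form a set bounded in probability.*

PROOF. (a) Put $\psi(z)=e^{-z}-1+z$, so that $\psi(z)\ge\frac13(z^2\wedge|z|)$. By Itô's formula,

$$e^{-Z}-e^{-Z_0}=-e^{-Z_-}\cdot Z+J,\qquad J=\tfrac12e^{-Z_-}\cdot[Z]^c+\sum e^{-Z_-}\psi(\Delta Z).$$

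The process $-e^{-Z_-}\cdot Z$ is a local submartingale, so localization gives $E[J_T]\le1$. Now

$$\zeta\triangleq\int_0^T1_{\{Z_-\le k\}}\,d[Z]^c+\sum_{t\le T}1_{\{Z_{t-}\le k\}}\big(|\Delta Z_t|^2\wedge|\Delta Z_t|\big)\le3e^kJ_T.$$

Separating the jumps of size greater than $1$, we bound the square root in (a) by $\zeta^{1/2}+\zeta\le1+2\zeta$.

(b) Write the Doob–Meyer decomposition $Z=Z_0+M-V$, so that $E[V_T]\le a$. Put $\theta'=\theta1_{\{Z_-\le k\}}$. By (a), $E[[\theta'\cdot M]_T^{1/2}]\le b_k+a$. Davis' inequality then bounds $E[|(\theta'\cdot Z)_T|]$ in terms of $k$ and $a$ alone. Finally, $\theta'\cdot Z=\theta\cdot Z$ outside the event $\{\sup_tZ_t>k\}$, whose probability is at most $a/k$. □

Put $\Gamma=\sum_i[X^i]$. On the predictable $\sigma$-field define the finite measures

$$\mu(B)=E\Big[\frac1{1+\Gamma_T}\int_0^T1_B\,d\Gamma\Big],\qquad\mu^{ij}(B)=E\Big[\frac1{1+\Gamma_T}\int_0^T1_B\,d[X^i,X^j]\Big].$$

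Since $|\mu^{ij}|\le\mu$, the densities $c^{ij}=d\mu^{ij}/d\mu$ can be chosen to form a bounded symmetric predictable matrix $c$. For bounded predictable $G$ and $H$,

$$\int G^\top cH\,d\mu=E\Big[\frac{[G\cdot X,H\cdot X]_T}{1+\Gamma_T}\Big]. \tag{5}$$

We use $c$ to discard the directions which do not affect gains. This is a familiar device; compare [5].

LEMMA 12. (a) *If $H$ is predictable and $cH=0$ $\mu$-a.e., then $H$ is $X$-integrable and $H\cdot X=0$.*

(b) *If $H$ is $X$-integrable, then $\int|cH|\,d\mu\le E[[H\cdot X]_T^{1/2}]$.*

PROOF. By (T1) and monotone convergence, we may assume that $H$ is bounded.

In (a), formula (5) gives $[H\cdot X]=0$, so $H\cdot X$ is continuous and of finite variation. Its total variation process equals $(\theta H)\cdot X$ for a predictable $\theta$ with values $\pm1$. This is a nonnegative gain, and it vanishes because $R\in M_1\cap\mathbb P$.

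For (b), take $G=cH/|cH|$ in (5), with $0/0=0$. Then use $[G\cdot X]\le\Gamma$ and the Kunita–Watanabe inequality. □

2.1. *Proof of Theorem 10.* Let $W_t=E[w\mid\mathcal F_t]$ and $Z^n=Y^n+W$. Each $Z^n$ is a nonnegative supermartingale with $E[Z^n_0]=E[w]$. Passing to subsequences or to forward convex combinations preserves the hypotheses and can only increase the right-hand side of (4). We do so without changing notation.

*Step 1: convergence of the integrands.* For every convex combination $Z$ of the $Z^n$ and every $k>0$,

$$\mu(Z_->k)\le R(\sup_tZ_t>k)\le E[w]/k.$$

By (T2), we may assume that $Z^n_-$ converges $\mu$-a.e. to a finite limit. The predictable process $\kappa=W_-+\sup_nZ^n_-$ is then finite $\mu$-a.e. Since $Y^n=Z^n-W$, Lemmas 11(a) and 12(b) give

$$\int_{\{\kappa\le k\}}|cH^n|\,d\mu\le2b_k\qquad\text{for all }n,k.$$

Thus $(cH^n)$ is bounded in $L^1$ of the finite measure $\sum_k2^{-k}b_k^{-1}1_{\{\kappa\le k\}}\mu$, which is equivalent to $\mu$. By (T2) again, we may assume that $cH^n$ converges $\mu$-a.e.

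Then $c^\dagger cH^n$ also converges $\mu$-a.e., where $c^\dagger$ is the Moore–Penrose inverse, a Borel function of $c$. Replace $H^n$ by $c^\dagger cH^n$, and by $0$ on the predictable null set where convergence fails. By Lemma 12(a), the gains $Y^n$ do not change. We now have $H^n\to H$ everywhere, for some predictable $H$.

*Step 2: integrability of $H$.* The sets $B_j=\{\sup_n|H^n|\le j\}$ increase to $\Omega\times[0,T]$. By dominated convergence,

$$1_{B_j}\cdot Y^n\to Y^{(j)}\triangleq(1_{B_j}H)\cdot X\qquad(n\to\infty) \tag{6}$$

in the semimartingale topology. By Lemma 11(b) and (6), the set

$$\mathcal B=\{(\theta\cdot Y^{(j)})_T\mid j\ge1,\ \theta\text{ predictable},\ |\theta|\le1\}$$

is bounded in probability.

Suppose that $(Y^{(j)})$ is not Cauchy. Then there are indices $j_1<k_1<j_2<k_2<\cdots$ and predictable $|\theta^i|\le1$ such that

$$\xi_i=\big(\theta^i\cdot(Y^{(k_i)}-Y^{(j_i)})\big)_T$$

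does not tend to $0$ in probability. The sets $B_{k_i}\setminus B_{j_i}$ are disjoint, so all sums $\sum_{i\le m}\pm\xi_i$ belong to $\mathcal B$.

We apply the classical argument of random signs. For independent symmetric signs $r_i$ and real numbers $x_i$, the Paley–Zygmund inequality shows that $(\sum r_ix_i)^2\ge\frac12\sum x_i^2$ with probability at least $1/12$. By Fubini's theorem,

$$R\Big(\sum_{i\le m}\xi_i^2>2a^2\Big)\le12\sup_{\xi\in\mathcal B}R(|\xi|>a)\qquad\text{for all }m\ge1,\ a>0.$$

Hence $\sum_i\xi_i^2<\infty$ a.s., a contradiction. By (T1), $H$ is $X$-integrable and $Y^{(j)}\to Y\triangleq H\cdot X$.

*Step 3: proof of (4).* By (6) and Step 2, we may pass to subsequences of $(Y^n)$ and $(B_n)$ so that

$$V^n\triangleq1_{B_n}\cdot Y^n\to Y\qquad\text{uniformly on }[0,T]\text{, a.s.}$$

The remainder $U^n=Y^n-V^n=1_{B_n^c}\cdot Y^n$ is a local supermartingale. Fix $t$. We must show that $\liminf_nU^n_t\le0$ a.s.

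Suppose not. Then for some $\eta,k>0$ the event

$$A=\{\liminf_nU^n_t>\eta\}\cap\{\sup_n\sup_s(V^n_s+W_s)\le k\}\in\mathcal F_T$$

has positive probability. Let $\tau_n=\inf\{s\mid V^n_s+W_s>k\}$, which is infinite on $A$. Consider a time $0<s\le\tau_n\wedge T$. On $B_n$ the process $U^n$ does not jump, so

$$U^n_s=Y^n_{s-}-V^n_{s-}\ge-W_{s-}-V^n_{s-}\ge-k.$$

Off $B_n$ the process $V^n$ does not jump, so $U^n_s=Y^n_s-V^n_{s-}\ge-W_s-k$. Therefore

$$\widetilde U^n\triangleq(U^n)^{\tau_n\wedge t}\ge-k-W^{\tau_n\wedge t}. \tag{7}$$

We test $\widetilde U^n$ against a martingale which moves only on $B_n$. Fix $0<\delta<1$ and put $\Lambda_s=\delta+R(A\mid\mathcal F_s)$, so that $\delta\le\Lambda\le2$. The positive local martingales

$$\Lambda_0\,\mathcal E\big((1_{B_n}/\Lambda_-)\cdot\Lambda\big)=\Lambda_0\exp(1_{B_n}\cdot\log\Lambda)$$

converge to $\Lambda$ uniformly in probability, by dominated convergence. Stop the $n$th one when it first exceeds $3$, and call the result $\Lambda^n$. A jump multiplies it by at most $2/\delta$. Hence $0<\Lambda^n\le6/\delta$, and $\Lambda^n_T\to\delta+1_A$ in probability.

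The processes $\Lambda^n-\Lambda_0$ and $\widetilde U^n$ are integrals carried by disjoint predictable sets, so $[\Lambda^n,\widetilde U^n]=0$. Integration by parts shows that $\Lambda^n\widetilde U^n$ is a local supermartingale. By (7) it is bounded from below by a martingale, and so $E[\Lambda^n_T\widetilde U^n_T]\le0$.

Put $\zeta_n=\widetilde U^n_T\wedge\eta$. By (7), these variables are uniformly integrable and $E[\zeta_n]\ge-k-E[w]$. On $A$ they converge to $\eta$. Consequently,

$$0\ge\liminf_nE[\Lambda^n_T\zeta_n]=\liminf_nE[(\delta+1_A)\zeta_n]\ge\eta R(A)-\delta(k+E[w]).$$

This is impossible for small $\delta$, and (4) follows.

*Step 4: the admissible case.* Suppose that $Y^n\ge-a_n$, with constants $a_n\ge0$. Choose $\alpha_n>0$ so small that $\sum_n\alpha_n(1+a_n)\le1$ and that $Y^0=\sum_n\alpha_nY^n$ converges in the semimartingale topology. Then $Y^0\ge-1$.

The series $H^0=\sum_n\alpha_nH^n$ converges everywhere and is bounded on each $B_j$. Dominated convergence gives $(1_{B_j}H^0)\cdot X=1_{B_j}\cdot Y^0$. By (T1), $Y^0=H^0\cdot X$.

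Fix $(\omega,s)$. Let $D\subseteq\mathbb R^d$ be the cone of finite nonnegative combinations of the vectors $H^n_s(\omega)$, $n\ge1$. Both $H_s(\omega)$ and $H^0_s(\omega)$ belong to $\overline D$. In fact $H^0_s(\omega)$ lies in the relative interior of $D$. Otherwise some linear functional would be nonnegative on $D$, not identically zero on $D$, and zero at $H^0_s(\omega)$. This is impossible because every $\alpha_n$ is positive. It follows that

$$H_s(\omega)+\varepsilon H^0_s(\omega)\in D\qquad\text{for every }\varepsilon>0.$$

Fix $\varepsilon$. Let $m(\omega,s)$ be the least positive integer $m$ such that, at $(\omega,s)$,

$$H+\varepsilon H^0=\sum_{n=1}^m\lambda_nH^n\quad\text{for some }\lambda\in[0,m]^m.$$

The process $m$ is finite. It is predictable, because for fixed $m$ the condition says that the infimum of $|H+\varepsilon H^0-\sum_{n=1}^m\lambda_nH^n|$ over rational $\lambda\in[0,m]^m$ is zero. Since $(H^n)^\top\Delta X=\Delta Y^n\ge-(a_n+Y^n_-)$, we obtain

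$$\Delta(Y+\varepsilon Y^0)\ge-m\sum_{n=1}^m(a_n+Y^n_-).$$

Thus $Y+\varepsilon Y^0$ is controlled. □

**3. The hedge and its approximation.** Theorem 2 rests on the next two propositions. The first turns approximate hedges for finitely many measures into one exact hedge. The second approximates that hedge under all the measures at once.

PROPOSITION 13. *Let $\varnothing\ne N'\subseteq M_1\cap\mathbb P$ and $h\in L_{N'}$. Suppose that for every finite $\mathcal Q\subseteq N'$ and every $\varepsilon>0$ there is a gain $V$ which, for each $Q\in\mathcal Q$, is a $Q$-supermartingale with $E_Q[(h-V_T)^+]\le\varepsilon$. Then there is a gain $Y$ such that*

$$Y_T\ge h,\qquad Y_t\ge E_Q[h\mid\mathcal F_t]\quad\text{for all }t\in[0,T],\ Q\in N'. \tag{8}$$

*If $V$ can always be chosen admissible, then $Y$ can be chosen almost controlled.*

PROPOSITION 14. *Let $Y$ be an almost controlled gain. There are admissible gains $S^n$, converging to $Y$ uniformly on $[0,T]$ a.s., with the following property. Whenever $Q\in M_1\cap\mathbb P$ and $Y$ is bounded from below by a $Q$-martingale, $Y$ is a $Q$-supermartingale and $E_Q[(Y_T-S^n_T)^+]\to0$.*

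We first deduce the main results. We use the usual Kreps–Yan separation argument, as in [12], Section 6.

LEMMA 15. *Let $R\in\mathbb P$, let $D\subseteq L^1(R)$ be a convex cone, and let $h\in L^1(R)$. Suppose that $E_Q[h]\le0$ for every probability $Q$ which has bounded density with respect to $R$ and satisfies $E_Q[g]\le0$ for all $g\in D$. Then $\inf_{g\in D}E_R[(h-g)^+]=0$.*

PROOF. Otherwise $h$ lies outside the closure of $D-L^1_+(R)$. By the Hahn–Banach theorem, some $z\in L^\infty$ satisfies $E_R[zg]\le0<E_R[zh]$ for all $g$ in this cone. Then $z\ge0$, and normalizing $z$ contradicts the hypothesis. □

PROOF OF THEOREM 2 AND COROLLARY 3. Let $h\in L_N$ satisfy

$$E_Q[h]\le0\qquad\text{for all }Q\in N. \tag{9}$$

Given a nonempty finite set $\mathcal Q\subseteq N\cap\mathbb P$, let $R\in N$ be its average. Since $N$ is solid, Lemma 15 applies with $D=K$. Each $Q\in\mathcal Q$ satisfies $Q\le|\mathcal Q|R$. Hence the hypothesis of Proposition 13 holds for $N'=N\cap\mathbb P$, with admissible gains.

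We obtain an almost controlled gain $Y$ satisfying (8). By Proposition 14 and Remark 4, $Y\in\mathcal G_N$ and there are admissible gains $S^n$ satisfying (3). In particular, $h\in K_N-L^0_+$.

Put $h_n=(h\wedge n)\vee(-n)$ and $g_n=h_n\wedge S^n_T$. Then $g_n\in C$ and

$$|g_n-h|\le|h_n-h|+(Y_T-S^n_T)^+.$$

So $g_n\to h$ a.s. and in $L^1(Q)$ for every $Q\in N$. It follows that $h\in C_N$.

Conversely, (9) holds for the elements of $C_N$, for those of $(K_N-L^0_+)\cap L_N$, and for the limits described in Corollary 3. This proves the corollary.

Every $x$ in either of the sets in (2) satisfies $x\ge p$. This settles the case $p=\infty$. If $p<\infty$, then $h=f-p$ belongs to $L_N$ and satisfies (9), and the construction above completes the proof. □

PROOF OF PROPOSITION 13. An essential supremum is attained along a countable subfamily. We can therefore choose $Q_1,Q_2,\ldots\in N'$ such that

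$$\sup_kE_{Q_k}[h\mid\mathcal F_t]=\operatorname*{ess\,sup}_{Q\in N'}E_Q[h\mid\mathcal F_t] \tag{10}$$

for $t=T$ and for every rational $t\in[0,T]$. Let $Y^n$ be the gain given by the hypothesis for $\{Q_1,\ldots,Q_n\}$ and $\varepsilon=2^{-n}$. Put $e_n=(h-Y^n_T)^+$.

Then $w=h^-+\sum_ne_n$ belongs to $L^1(Q_1)$, and $Y^n_T\ge-w$. Let $Y$ be the gain provided by Theorem 10, with $R=Q_1$. Since $e_n\to0$ a.s., we have $Y_T\ge h$.

For $n\ge k$, the supermartingale property gives

$$Y^n_t\ge E_{Q_k}[h\mid\mathcal F_t]-E_{Q_k}[e_n\mid\mathcal F_t].$$

The last term tends to $0$ a.s., because its $Q_k$-expectations are summable over $n\ge k$. By (4), $Y_t\ge E_{Q_k}[h\mid\mathcal F_t]$ for all $k$. Now (10) and right continuity give (8). The final assertion follows from that of Theorem 10. □

The next lemma is a variant of the Ansel–Stricker lemma [1]. The localization follows the idea of De Donno and Pratelli [6].

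LEMMA 16. *Let $Q\in M_1\cap\mathbb P$. A controlled gain which is bounded from below by a $Q$-martingale is a $Q$-supermartingale.*

PROOF. Let $\Delta Y\ge-\gamma$ and $Y\ge-W$, where we may take the martingale $W$ nonnegative. Put $Y^m=1_{\{\gamma\le m\}}\cdot Y$. Its jumps are bounded from below, so it becomes admissible when stopped at its first passage below any negative level. Hence it is a local $Q$-supermartingale. After passing to a subsequence, $Y^m\to Y$ uniformly a.s.

The stopping times

$$\tau_j=\inf\{t\mid|Y_t|>j\text{ or }|Y^m_t-Y_t|>1\text{ for some }m\ge j\}$$

increase, and a.s. they are eventually infinite. Let $m\ge j$. Before $\tau_j$ we have $Y^m\ge-j-1$, and at $\tau_j$ we have $\Delta Y^m\ge-(\Delta Y)^-\ge-j-W_{\tau_j}$. Thus $(Y^m)^{\tau_j}$ is bounded from below by the integrable variable $-2j-1-W_{\tau_j\wedge T}$, and so it is a supermartingale.

By Fatou's lemma, $Y^{\tau_j}$ is a supermartingale. Hence $Y+W$ is a nonnegative local supermartingale with integrable initial value, and therefore a supermartingale. □

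PROOF OF PROPOSITION 14. Take $Y^0$ as in Definition 9 and put $V^n=Y+Y^0/n$. Then $\Delta V^n\ge-\gamma_n$ for a finite predictable $\gamma_n\geq0$. We switch off $V^n$ where $\gamma_n$ is large, and split the discarded part according to the sign of $V^n_-$:

$$D^n=1_{\{\gamma_n>m_n,\ V^n_-\le0\}}\cdot V^n,\qquad F^n=1_{\{\gamma_n>m_n,\ V^n_->0\}}\cdot V^n.$$

By dominated convergence, the constants $m_n>0$ can be chosen so that

$$P\Big(\sup_t(|D^n_t|+|F^n_t|)>1/n\Big)\le2^{-n}.$$

Define

$$\sigma_n=\inf\{t\mid|D^n_t|+|F^n_t|>1/n\text{ or }V^n_t<-n\},\qquad S^n=(V^n-D^n-F^n)^{\sigma_n}.$$

Before $\sigma_n$ we have $S^n\ge-n-1$, and always $\Delta S^n\ge-m_n$. So $S^n$ is admissible. By the Borel–Cantelli lemma and the boundedness of càdlàg paths, a.s. $\sigma_n=\infty$ for all large $n$. Hence $S^n\to Y$ uniformly a.s. No pricing measure has entered this construction.

Now let $Q$ be as in the statement. Choose a nonnegative $Q$-martingale $W$ with $Y-1\ge-W$, so that $V^n\ge-W$ for all $n$. By Lemma 16, each $V^n$ is a $Q$-supermartingale. Since $Y^0_t\in L^1(Q)$ for every $t$, the limit $Y$ is one too.

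We claim that for $t\le\sigma_n\wedge T$,

$$D^n_t\ge-1-W_t,\qquad V^n_t-F^n_t\ge-1-W_t. \tag{11}$$

We have $|D^n_{t-}|+|F^n_{t-}|\le1$. If $D^n$ jumps at $t$, then $V^n_{t-}\le0$, and so $\Delta D^n_t=\Delta V^n_t\ge-W_t$. This gives the first inequality. If $F^n$ does not jump at $t$, the second is immediate. If it does, then $V^n_{t-}>0$ and $V^n_t-F^n_t=V^n_{t-}-F^n_{t-}\ge-1$. This proves (11).

The variables $W_{\sigma_n\wedge T}$ are uniformly integrable under $Q$. Put $d_n=D^n_{\sigma_n\wedge T}$. Since $d_n\to0$ a.s., (11) gives $E_Q[d_n^-]\to0$. Lemma 16, applied to the controlled gain $(D^n)^{\sigma_n}$, gives $E_Q[d_n]\le0$. Therefore $d_n\to0$ in $L^1(Q)$.

By the second inequality in (11),

$$(Y_T-S^n_T)^+\le Y_T^++1+W_{\sigma_n\wedge T}+|d_n|.$$

The right-hand side is uniformly integrable under $Q$, and the left-hand side tends to $0$ a.s. Hence the left-hand side tends to $0$ in $L^1(Q)$. □

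REMARK 17. In general the convergence in (3) cannot be uniform in $Q$. Suppose that $S$ is admissible and that $e=(f-p-S_T)^+$ satisfies $\sup_{Q\in N}E_Q[e]\le\varepsilon$. Theorem 2 gives $Y'\in\mathcal G_N$ with $\varepsilon+Y'_T\ge e\ge0$. Then $Y'\ge-\varepsilon$, so the admissible gain $S+Y'$ covers $f$ from the capital $p+\varepsilon$. Uniform convergence would thus force the classical super replication price to equal $p$, contrary to Example 8 of [3].

**4. Comparison with weighted super replication.** Let $M_\sigma\subseteq M_1$ be the set of absolutely continuous $\sigma$-martingale measures for $X$. We recall the terminology of [8].

A variable $w\ge1$ is a *feasible weight* if it is integrable under some $Q\in M_\sigma\cap\mathbb P$ and dominates $\sup_t|(\varphi\cdot X)_t|$ for some bounded, strictly positive, scalar predictable $\varphi$. A gain $Y$ is *$w$-admissible* if, for some constant $a\geq0$, $Y_t\ge-aE_Q[w\mid\mathcal F_t]$ for all $t$ and all $Q\in M_\sigma\cap\mathbb P$. Let $\hat f_w$ be the super replication price with these gains. Theorem 5.5 of [8] states that, for feasible $w$ and $f\ge-w$,

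$$\hat f_w=\sup\{E_Q[f]\mid Q\in M_\sigma\cap\mathbb P,\ E_Q[w]<\infty\}. \tag{12}$$

When $X$ is not locally bounded, it can happen that no weight gives the weak price. In Example 8, the claim $1-\xi^2$ has supremum $1$ over $M_1$, while the right-hand side of (12) is always $0$.

Our method also gives an exact duality for $\sigma$-martingale measures, with no weight. The next theorem applies, for instance, to those whose density lies in a given Orlicz space.

THEOREM 18. *Let $N\subseteq M_\sigma$ be convex, with $N\cap\mathbb P\ne\varnothing$. Suppose that $N$ contains each $Q\in M_\sigma$ which is dominated by a multiple of an element of $N$. If $f^-\in L_N$, then*

$$\sup_{Q\in N}E_Q[f]=\inf\{x\in\mathbb R\mid x+Y_T\ge f\text{ for some }Y\in\mathcal G_N\},$$

*and the infimum is attained when finite.*

PROOF. We use two known facts about a measure $Q\in M_\sigma\cap\mathbb P$. First, there is a predictable $0<\varphi\le1$ such that $\varphi\cdot X$ is a $Q$-martingale with integrable maximal function ([8], Section 2). Second, a gain bounded from below by a $Q$-martingale is a $Q$-supermartingale ([1], Proposition 3.3; see also [8], Section 5).

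As before, it suffices to hedge a claim $h\in L_N$ satisfying (9). Let $R$ be the average of a nonempty finite set $\mathcal Q\subseteq N\cap\mathbb P$, and choose $\varphi$ for $R$. Let $\mathcal Y$ be the linear span of the gains $(1_{A\times(s,t]}\varphi)\cdot X^i$, where $s<t$, $A\in\mathcal F_s$ and $i\le d$. Their maximal functions are integrable under every $Q\in\mathcal Q$. By the second fact, the elements of $\mathcal Y$ are martingales under these measures.

Consider a probability with bounded density with respect to $R$ which gives nonpositive expectation to all terminal values from $\mathcal Y$. It makes $\varphi\cdot X$ a martingale, so it belongs to $M_\sigma$, and hence to $N$. Lemma 15 therefore verifies the hypothesis of Proposition 13. The resulting gain satisfies (8). By the second fact and Remark 4, it belongs to $\mathcal G_N$. □

4.1. *Approximation under a single weight.* We finally ask whether the sequence in Corollary 3 can be dominated by one element of $L_N$. The answer is positive for superlinear $\Phi$, which includes the conjugates of utility functions finite on $\mathbb R$. It is negative for $\Phi=id$.

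THEOREM 19. *Suppose that $\Phi(y)/y\to\infty$ as $y\to\infty$ and that $M_\Phi\cap\mathbb P\ne\varnothing$.*

(a) *Every $h\in C_\Phi$ is the a.s. limit of a sequence $(\bar g_k)$ in $C$ with $\sup_k|\bar g_k|\in L_\Phi$.*

(b) *If $f^-\in L_\Phi$ and $\hat f_\Phi<\infty$, there is $w\in L_\Phi$, $w\ge1+|f|$, such that*

$$\hat f_\Phi=\sup\{E_Q[f]\mid Q\in M_1,\ E_Q[w]<\infty\}.$$

*If $X$ is locally bounded, this weight is feasible and $\hat f_\Phi=\hat f_w$.*

PROOF. (a) Take $g_n\to h$ as in Corollary 3, with $N=N_\Phi$. The variables $u_n=(|g_n|-|h|)^+$ are bounded, and $E_Q[u_n]\to0$ for each $Q\in M_\Phi$.

The convex sets

$$M^k=\{Q\in M_1\mid E[\Phi(dQ/dP)]\le k\}$$

increase to $M_\Phi$. They are closed in $L^1(P)$ by Fatou's lemma, and uniformly integrable by superlinearity. So they are weakly compact. The map $(u,Q)\mapsto E_Q[u]$ is bilinear and separately continuous on $L^\infty\times M^k$. Whenever $M^k\neq\varnothing$, the minimax theorem [17] gives

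$$\inf_{u\in\operatorname{conv}(u_n:\,n\ge k)}\ \max_{Q\in M^k}E_Q[u]=\max_{Q\in M^k}\ \inf_{u\in\operatorname{conv}(u_n:\,n\ge k)}E_Q[u]=0.$$

Choose forward convex combinations $\bar u_k$ with $E_Q[\bar u_k]\le2^{-k}$ for all $Q\in M^k$. Let $\bar g_k\in C$ be the same combinations of the $g_n$. Then $\bar g_k\to h$ a.s., and

$$\sup_k|\bar g_k|\le|h|+\sum_k\bar u_k\in L_\Phi.$$

(b) By Theorem 5(a), $h=f-\hat f_\Phi\in C_\Phi$. Apply (a) and put $w=1+|f|+\sup_k|\bar g_k|$. If $Q\in M_1$ integrates $w$, dominated convergence gives $E_Q[h]\le0$. These measures include all of $N_\Phi$, so Theorem 5(a) gives the reverse inequality.

If $X$ is locally bounded, then $M_\sigma=M_1$, and $\varphi$ can be chosen with $|\varphi\cdot X|\le1$. The last assertion now follows from (12) and Remark 4. □

EXAMPLE 20. We show that Theorem 19(a) fails for $\Phi=id$, where $M_\Phi=M_1$, even when $X$ is bounded.

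Fix times $0<t_1<t_2<\cdots<T$. An integer $\nu\ge1$ is revealed at time $0$, and a game of at most $\nu$ rounds follows. In round $k$, an integer $m_k\ge2$ is announced at time $t_{2k-1}$. At time $t_{2k}$ the round is won with conditional probability $1/m_k$, and $X$ jumps by $2^{-k}(1_{\{\text{win}\}}-1/m_k)$. Otherwise $X$ is constant. The game ends at the first loss or after round $\nu$.

Let $\Omega$ be the countable set of complete histories. Choose the laws of $\nu$ and of the announcements with full support, so that every history has positive probability. Then $X$ is a bounded $P$-martingale. Put

$$f=1-m_1\cdots m_\nu\ \text{ if all }\nu\text{ rounds are won},\qquad f=1\ \text{ otherwise}.$$

Every $Q\in M_1$ has the same conditional winning probabilities as $P$. Conditioning on $\nu$ gives $E_Q[1-f]=1$. Hence $f\in L_{M_1}$ and $E_Q[f]=0$ for all $Q\in M_1$. By Theorem 2, $f\in C_{M_1}$.

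Suppose that $g_n\in C$, $g_n\to f$ a.s. and $g_n\ge-w$, with $w\ge0$. We show that $w\notin L_{M_1}$. Choose gains $Y^n\ge-a_n$ with $Y^n_T\ge g_n$.

For a string $\mathbf m=(m_1,\ldots,m_j)$, let $Q_{\mathbf m}\in M_1$ be the finitely supported measure under which $\nu=j$ and the announcements follow $\mathbf m$. Each $Y^n$ is a $Q_{\mathbf m}$-martingale. Since $\liminf_nY^n_T\ge f$ and $E_{Q_{\mathbf m}}[Y^n_T]=E_{Q_{\mathbf m}}[f]$, we have $Y^n_T\to f$ on the support of $Q_{\mathbf m}$. Therefore, after $k-1$ wins with announcements $m_1,\ldots,m_{k-1}$, the value of $1-Y^n$ converges to $z=m_1\cdots m_{k-1}$.

Fix $j$ and construct $\mathbf m$ inductively. Given $m_1,\ldots,m_{k-1}$, choose $n$ for which this value is at least $z/2$. For any next announcement $m_k$, let $\omega_k$ be the history which ends with a loss in round $k$. The martingale property gives

$$\frac z2\le\frac{1+a_n}{m_k}+\Big(1-\frac1{m_k}\Big)\big(1+w(\omega_k)\big).$$

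Choose $m_k$ so large that the first term on the right is at most $z/4$. Since $Q_{\mathbf m}(\omega_k)=(1-1/m_k)/z$, each $\omega_k$ contributes at least $1/4$ to $E_{Q_{\mathbf m}}[1+w]$. Hence $E_{Q_{\mathbf m}}[1+w]\ge j/4$.

Mix the measures obtained for $j=2^i$, $i\ge1$, with weights $2^{-i}$. The result is a measure $Q\in M_1$ with $E_Q[w]=\infty$. Thus the simultaneous convergence in Corollary 3 cannot in general be strengthened to dominated convergence.

## REFERENCES

[1] Ansel, J.-P. and Stricker, C. (1994). Couverture des actifs contingents et prix maximum. *Ann. Inst. H. Poincaré Probab. Statist.* **30** 303–315.

[2] Biagini, S. and Černý, A. (2011). Admissible strategies in semimartingale portfolio selection. *SIAM J. Control Optim.* **49** 42–72.

[3] Biagini, S. and Frittelli, M. (2004). On the super replication price of unbounded claims. *Ann. Appl. Probab.* **14** 1970–1991.

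[4] Biagini, S. and Frittelli, M. (2007). The supermartingale property of the optimal wealth process for general semimartingales. *Finance Stoch.* **11** 253–266.

[5] Czichowsky, C. and Schweizer, M. (2011). Closedness in the semimartingale topology for spaces of stochastic integrals with constrained integrands. In *Séminaire de Probabilités XLIII*. Springer, Berlin.

[6] De Donno, M. and Pratelli, M. (2007). On a lemma by Ansel and Stricker. In *Séminaire de Probabilités XL*. Springer, Berlin.

[7] Delbaen, F. and Schachermayer, W. (1994). A general version of the fundamental theorem of asset pricing. *Math. Ann.* **300** 463–520.

[8] Delbaen, F. and Schachermayer, W. (1998). The fundamental theorem of asset pricing for unbounded stochastic processes. *Math. Ann.* **312** 215–250.

[9] Delbaen, F. and Schachermayer, W. (1999). A compactness principle for bounded sequences of martingales with applications. In *Seminar on Stochastic Analysis, Random Fields and Applications (Ascona, 1996)*. Birkhäuser, Basel.

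[10] Delbaen, F. and Schachermayer, W. (2006). *The Mathematics of Arbitrage*. Springer, Berlin.

[11] Émery, M. (1979). Une topologie sur l'espace des semimartingales. In *Séminaire de Probabilités XIII*. Springer, Berlin.

[12] Oertel, F. and Owen, M. (2006). On utility-based super-replication prices of contingent claims with unbounded payoffs. arXiv:math/0609403.

[13] Oertel, F. and Owen, M. (2006). Geometry of polar wedges and super-replication prices in incomplete financial markets. arXiv:math/0609402.

[14] Owen, M. and Žitković, G. (2009). Optimal investment with an unbounded random endowment and utility-based pricing. *Math. Finance* **19** 129–159.

[15] Schachermayer, W. (2003). A super-martingale property of the optimal portfolio process. *Finance Stoch.* **7** 433–456.

[16] Shiryaev, A. N. and Cherny, A. S. (2002). Vector stochastic integrals and the fundamental theorems of asset pricing. *Proc. Steklov Inst. Math.* **237** 6–49.

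[17] Sion, M. (1958). On general minimax theorems. *Pacific J. Math.* **8** 171–176.
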